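\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KK}{\mathrm{KK}}
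\newcommand*{\KX}{\mathrm{KX}}
\newcommand*{\KN}{\mathrm{KX}^{\mathrm{nc}}}
\newcommand*{\Prob}{\mathcal P}
\newcommand*{\Conc}{\mathcal C}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The kernel of the coarse assembly map]{Noncommutative coarse maps
  and the kernel of the coarse assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the kernel of the coarse assembly map for every metric
  space of bounded geometry.  A coarse K-homology class has vanishing
  index if and only if it bounds once the noncommutative coarse maps of
  Banerjee and Meyer are allowed.  We identify these maps with families
  of uniformly concentrated probability measures and answer a question
  of Banerjee and Meyer by showing that they need not be close to
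  ordinary maps.  We build an analogue of the Rips complex from
  concentrated measures and prove that its K-homology embeds into the
  K-theory of the Roe algebra, integrally and with coefficients.  So the
  coarse Novikov conjecture, which is false in its usual form, becomes
  true for all spaces of bounded geometry when coarse K-homology is
  defined through noncommutative coarse maps.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Consider a discrete metric space~\(X\) of bounded geometry, such as a
finitely generated group or a net in a Riemannian manifold of bounded
geometry.  Coarse index theory compares two invariants of~\(X\).  The
topological one is the coarse K-homology \(\KX_*(X)\), the inductive
limit of the K-homology groups of the Rips complexes~\(P_r(X)\).  The
analytic one is the K-theory of the Roe algebra~\(\Cst(X)\).  Taking
indices gives the coarse assembly map \(\KX_*(X)\to\K_*(\Cst(X))\), and
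the \emph{coarse Novikov conjecture} predicts that this map is injective.
Injectivity is what is needed, for instance, to rule out metrics of
uniformly positive scalar curvature.

The conjecture holds if~\(X\) embeds coarsely into Hilbert
space~\cite{Yu} or into a uniformly convex Banach space~\cite{KY}, and
for certain expanders~\cite{WY,FS}.  Expanders have long been known to
obstruct surjectivity~\cite{HLS}.  A recent example~\cite{OAI1} shows
that injectivity fails as well, even rationally, and passing to the
maximal Roe algebra does not help~\cite{OAI2}.  Which classes, then, lie
in the kernel?  We are going to answer this for all~\(X\), in terms that
involve no index theory.

The answer comes from noncommutative coarse geometry.  In order to
compare a space with its Rieffel deformations, Banerjee and
Meyer~\cite{BM} replace coarse maps by completely positive maps that are
multiplicative on the Higson corona.  They leave open whether this
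creates new maps between ordinary metric spaces.  It does.  A
noncommutative coarse map into~\(X\) is a family of probability measures
on~\(X\) for which concentration of measure holds uniformly, and the
uniform distributions on a sequence of expanders form such a family.
Each of them looks like a point to a slowly oscillating function,
although it is not near any point of~\(X\).
Theorem~\ref{the:classical} says exactly when this happens.

The Rips complex consists of the probability measures whose support has
diameter at most~\(r\).  We replace this condition by the weaker one that
all \(1\)-Lipschitz functions have variance at most~\(R^2\).  The
resulting \emph{concentration complexes} classify noncommutative coarse
maps into~\(X\) in the same way as the Rips complexes classify ordinary
ones (Proposition~\ref{pro:universal}).  Let \(\KN_*(X)\) be the
inductive limit of their K-homology groups.  The coarse assembly map
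factors as
\begin{equation}
  \label{eq:factor}
  \KX_*(X) \xrightarrow{\ \iota\ } \KN_*(X)
  \xrightarrow{\ \Ind\ } \K_*(\Cst(X)).
\end{equation}
Our main result, Theorem~\ref{the:main}, is that \emph{the map \(\Ind\)
is injective for every metric space of bounded geometry}.  Thus the
kernel of the coarse assembly map equals the kernel of~\(\iota\): a cycle
has index zero precisely when it can be filled by concentrated measures.
Every counterexample to the coarse Novikov conjecture with bounded
geometry arises in this way.  As a geometric consequence, the fundamental
class of any complete spin manifold of bounded geometry and uniformly
positive scalar curvature admits such a filling.  In contrast to the
approach of Baum, Guentner and Willett~\cite{BGW} to the Baum--Connes
conjecture, we change the topological side and keep the analytic side.

The proof is a dual Dirac construction.  Such constructions usually start
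from a proper Lipschitz map to a Hilbert space or from a family of such
maps (see \cite{CGM,KS,Yu}), and a general space has none.  We use the
simplex of probability measures on a finite subset of~\(X\) as a
parameter space.  At each measure we choose a Euclidean metric that nearly
maximises the variance of this particular measure.  Then we compress the
corresponding Bott element by a projection in the Roe algebra.  A short
computation shows that the compression is invertible except at
concentrated measures (Proposition~\ref{pro:localise}).  For a constant
metric, this compression is the operator that is used to attach a
geometry to a tuple of matrices in~\cite{BD,Loring}.  The point here is to
let the metric vary.  To define the map \(\Ind\), we also need that the
rank-one projection of a concentrated measure may be approximated by
operators of finite propagation.  This is due to Li, \v{S}pakula and
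Zhang~\cite{LSZ}, and the appendix proves the version that we use.

We do not know whether \(\Ind\) is always surjective.  Its range contains
the classes of the averaging projections of expanders, which are the
standard obstructions to surjectivity of the coarse assembly map.

\section{Noncommutative coarse maps as concentrated measures}
\label{sec:maps}

Throughout this article, \(X\) is a metric space of \emph{bounded
geometry}, that is, \(N(r)\defeq\sup_{x\in X}\abs{\{y\mid d(x,y)\le r\}}\)
is finite for all \(r\ge0\).  Let \(\Prob(X)\) be the space of probability
measures on~\(X\).  Its weak topology agrees with the
\(\ell^1\)-topology.  We write \(\mu(f)\) for the integral and
\[
\Var_\mu(f) \defeq \sum_{x}\mu(x)\abs{f(x)-\mu(f)}^2
= \frac12\sum_{x,y}\mu(x)\mu(y)\abs{f(x)-f(y)}^2
\]
for the variance of a function~\(f\), which may take values in a Hilbert
space.  We shall use three elementary facts about probability measures:
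\begin{align}
  \label{eq:dominated}
  \Var_\nu(f)+\abs{\nu(f)-\mu(f)}^2 &\le C\Var_\mu(f)
  &&\text{if }\nu\le C\mu,\\
  \label{eq:overlap}
  \abs{\mu(f)-\nu(f)} &\le \sqrt{2\Var_\mu(f)}+\sqrt{2\Var_\nu(f)}
  &&\text{if }\norm{\mu-\nu}_1\le1,
\end{align}
and, for a convex combination \(\mu=\sum t_i\mu_i\),
\begin{equation}
  \label{eq:mixture}
  \Var_\mu(f)=\sum_i t_i\Var_{\mu_i}(f)
  +\frac12\sum_{i,j}t_it_j\abs{\mu_i(f)-\mu_j(f)}^2.
\end{equation}
To get~\eqref{eq:overlap}, apply~\eqref{eq:dominated} twice to the
normalisation of \(\min(\mu,\nu)\).

Let~\(W\) be a second countable, locally compact space.  As explained in
\cite[\S6]{BM}, the nondegenerate completely positive contractions
\(\Cont_0(X)\to\Cont_0(W)\) are the maps \(h\mapsto(w\mapsto\mu_w(h))\)
for continuous maps \(\mu\colon W\to\Prob(X)\) that \emph{vanish at
infinity}, that is, \(\lim_{w\to\infty}\mu_w(x)=0\) for all \(x\in X\).  A
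bounded function~\(h\) on~\(X\) \emph{oscillates slowly} if
\(\sup\{\abs{h(x)-h(y)}\mid d(x,y)\le r\}\) tends to~\(0\) as
\(x\to\infty\) for each~\(r\).  By the Cauchy--Schwarz inequality, our
completely positive map is multiplicative modulo~\(\Cont_0(W)\) on slowly
oscillating functions if and only if their variances vanish at infinity.
So \cite[Definitions 5.1 and 5.2]{BM} take the following form.

\begin{definition}
  \label{def:nc_map}
  A \emph{noncommutative coarse map from \(W\) to~\(X\)} is a continuous
  map \(\mu\colon W\to\Prob(X)\) that vanishes at infinity and satisfies
  \(\lim_{w\to\infty}\Var_{\mu_w}(h)=0\) for all slowly
  oscillating~\(h\).  Two such maps \(\mu,\nu\) are \emph{close} if
  \(\lim_{w\to\infty}\bigl(\mu_w(h)-\nu_w(h)\bigr)=0\) for all slowly
  oscillating~\(h\).
\end{definition}

Here we use the direction of maps between spaces, and we equip~\(W\) with
its Stone--\v{C}ech compactification.  A noncommutative coarse map for
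any other compactification of~\(W\) is, in particular, one in this sense.

\begin{proposition}
  \label{pro:concentration}
  A continuous map \(\mu\colon W\to\Prob(X)\) that vanishes at infinity is
  a noncommutative coarse map if and only if for each \(\delta>0\) there
  is \(r>0\) with
  \begin{equation}
    \label{eq:concentrated}
    \mu_w(A)\mu_w(A')<\delta
    \qquad\text{for all }w\in W\text{ and }A,A'\subseteq X
    \text{ with }d(A,A')>r.
  \end{equation}
\end{proposition}

\begin{proof}
  Assume~\eqref{eq:concentrated}.  Let \(h\colon X\to[0,1]\) oscillate
  slowly and let \(\varepsilon>0\).  For any \(r\) and~\(s\), the sets
  \(\{h\le s\}\) and \(\{h\ge s+\varepsilon\}\) have distance more
  than~\(r\) after removing finitely many points.  So the product of
  their \(\mu_w\)-measures tends to~\(0\) as \(w\to\infty\).
  Letting~\(s\) run through \(\varepsilon\Z\cap[0,1]\), we see that the
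  \(\mu_w\otimes\mu_w\)-measure of
  \(\{(x,y)\mid\abs{h(x)-h(y)}\ge2\varepsilon\}\) tends to~\(0\).  Thus
  \(\Var_{\mu_w}(h)\to0\).

  Conversely, assume \(\mu_{w_n}(A_n)\mu_{w_n}(A_n')\ge\delta\) and
  \(d(A_n,A_n')>n\) for all~\(n\).  If a subsequence of~\((w_n)\)
  converged, then a fixed finite set would have measure more than
  \(1-\delta\) along it and would meet both \(A_n\) and~\(A_n'\).  This is
  impossible, so \(w_n\to\infty\).  Since~\(\mu\) vanishes at infinity, we
  may pass to a subsequence, shrink our sets and halve~\(\delta\), so that
  \(A_n\cup A_n'\) is finite and has distance more than~\(n\) from
  \(A_m\cup A_m'\) for \(m<n\).  Let \(A=\bigcup A_n\) and
  \(A'=\bigcup A_n'\).  Then \(d(x,A)+d(x,A')\to\infty\) as
  \(x\to\infty\).  Hence \(h(x)\defeq d(x,A)/(d(x,A)+d(x,A'))\) oscillates
  slowly.  But \(\Var_{\mu_{w_n}}(h)\ge\delta\) for all~\(n\).
\end{proof}

We measure concentration by the square root of the spread constant of
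Alon, Boppana and Spencer~\cite{ABS}.

\begin{definition}
  The \emph{spread} of a finitely supported measure \(\mu\in\Prob(X)\) is
  \[
  \sigma(\mu)\defeq\sup\bigl\{\Var_\mu(f)^{1/2}\bigm|
  f\colon X\to\R\text{ is \(1\)-Lipschitz}\bigr\}.
  \]
  For a finite subset \(F\subseteq X\) and \(R>0\), let
  \(\Conc_R(F)\defeq\{\mu\in\Prob(F)\mid\sigma(\mu)\le R\}\).
\end{definition}

Since real Lipschitz functions extend, \(\sigma(\mu)\) depends only on the
metric on \(\supp\mu\).  It is at most the diameter of \(\supp\mu\).  The
function~\(\sigma\) is continuous on the simplex~\(\Prob(F)\) because the
\(1\)-Lipschitz functions on~\(F\) form a compact set modulo constants.
So~\(\Conc_R(F)\) is compact.  The function \(d(\cdot,A)\) shows that
\begin{equation}
  \label{eq:Chebyshev}
  \mu(A)\,\mu(A')\,d(A,A')^2\le\sigma(\mu)^2.
\end{equation}
Let~\(\Pi_\mu\) be the projection onto the line in~\(\ell^2(X)\) spanned
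by~\(\sqrt\mu\).  Recall that a matrix \((T_{xy})_{x,y\in X}\) has
\emph{propagation at most~\(r\)} if \(T_{xy}=0\) for \(d(x,y)>r\).  The
following lemma is proved in Appendix~\ref{sec:gap}.

\begin{lemma}[compare~\cite{LSZ}]
  \label{lem:core}
  Let \(0<\delta\le1/4\) and \(r>0\).  Let \(\mu\in\Prob(X)\) have finite
  support and satisfy \(\mu(A)\mu(A')<\delta/10\) whenever \(d(A,A')>r\).
  \begin{enumerate}
  \item \label{en:core1} There is \(S\subseteq\supp\mu\) with
    \(\mu(S)>1-\delta\) such that the normalised restriction of~\(\mu\)
    to~\(S\) has spread at most \(10rN(r)\).
  \item \label{en:core2} There is an operator~\(T\) on
    \(\ell^2(\supp\mu)\) with \(\norm{T-\Pi_\mu}<2\sqrt\delta\) whose
    propagation is bounded in terms of \(r\), \(N(r)\) and~\(\delta\).
  \end{enumerate}
\end{lemma}

\section{Concentration complexes}
\label{sec:complexes}

\begin{definition}
  A \emph{concentration complex} of~\(X\) is a subspace of~\(\Prob(X)\) of
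  the form \(Z=\bigcup_i\Conc_R(F_i)\), where \(R>0\) and~\((F_i)\) is a
  family of finite subsets of~\(X\) such that each point of~\(X\) lies in
  only finitely many~\(F_i\).
\end{definition}

Such a space is a closed subset of a locally finite simplicial complex.
So it is second countable and locally compact.  The coordinate functions
\(t_x(\mu)\defeq\mu(x)\) have compact support on~\(Z\), and a continuous
map into~\(Z\) is proper if and only if it vanishes at infinity.  Any two
concentration complexes are closed subsets of a third one.  The Rips
complex~\(P_r(X)\) is a concentration complex: take \(R=r\) and all
subsets of diameter at most~\(r\).

\begin{proposition}
  \label{pro:universal}
  Let~\(W\) be second countable and locally compact.
  \begin{enumerate}
  \item \label{en:univ1} A proper continuous map from~\(W\) to a
    concentration complex of~\(X\) is a noncommutative coarse map
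    to~\(X\).
  \item \label{en:univ2} Any noncommutative coarse map from \(W\)
    to~\(X\) is close to one of this form.
  \item \label{en:univ3} Two close maps of this form are properly
    homotopic in a larger concentration complex.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Statement~\ref{en:univ1} follows from~\eqref{eq:Chebyshev} and
  Proposition~\ref{pro:concentration}.

  We prove~\ref{en:univ2}.  Let~\(\mu\) be a noncommutative coarse map and
  enumerate \(X=\{x_1,x_2,\dotsc\}\).  For \(w\in W\), choose a finite
  subset of \(\{x_j\mid\mu_w(x_j)\ge2^{-j}/20\}\) of \(\mu_w\)-measure at
  least~\(9/10\).  By Proposition~\ref{pro:concentration},
  Lemma~\ref{lem:core} applies to the normalised restriction of~\(\mu_w\)
  to this subset, with \(\delta=1/10\) and with~\(r\) independent
  of~\(w\).  It gives a finitely supported measure~\(\nu_w\) with
  \(\norm{\nu_w-\mu_w}_1\le2/5\) and \(\sigma(\nu_w)\le R\defeq10rN(r)\).
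  For each \(x\in X\), the set of~\(w\) with \(\nu_w(x)>0\) is relatively
  compact.

  Let~\((\phi_i)\) be a locally finite partition of unity on~\(W\) with
  compact supports such that \(\mu(\supp\phi_i)\) has \(\ell^1\)-diameter
  at most~\(1/10\).  Choose \(w_i\in\supp\phi_i\) and let
  \(\mu_w'\defeq\sum_i\phi_i(w)\nu_{w_i}\).  The measures that occur in
  this sum have distance at most~\(1/2\) from~\(\mu_w\).  So
  \eqref{eq:overlap} and~\eqref{eq:mixture} give
  \(\sigma(\mu'_w)^2\le5R^2\).  Let~\(F_i\) be the union of
  \(\supp\nu_{w_j}\) for those~\(j\) where \(\supp\phi_j\) meets
  \(\supp\phi_i\).  Then \(\bigcup\Conc_{3R}(F_i)\) is a concentration
  complex, and~\(\mu'\) is a proper continuous map into it.  It is close
  to~\(\mu\) by \ref{en:univ1} and~\eqref{eq:overlap}.

  We prove~\ref{en:univ3}.  Let \(\mu,\nu\) be close, with values of spread
  at most~\(R\).  By~\eqref{eq:mixture}, \((\mu+\nu)/2\) is a
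  noncommutative coarse map.  Choose~\(r\) for it as
  in~\eqref{eq:concentrated} with \(\delta=9/64\).  If~\(f\) is
  \(1\)-Lipschitz, then the sets \(\{\abs{f-\mu_w(f)}\le2R\}\) and
  \(\{\abs{f-\nu_w(f)}\le2R\}\) both have measure at least~\(3/8\) for
  \((\mu_w+\nu_w)/2\).  Hence \(\abs{\mu_w(f)-\nu_w(f)}\le4R+r\).
  By~\eqref{eq:mixture}, the spread is bounded along the linear homotopy
  between \(\mu\) and~\(\nu\).  Since both maps are proper, each point
  of~\(X\) lies in only finitely many different sets of the form
  \(\supp\mu_w\cup\supp\nu_w\).  So this homotopy takes values in a
  concentration complex.  It is proper because it vanishes at infinity.
\end{proof}

We may now answer the question in \cite[\S6]{BM}.

\begin{theorem}
  \label{the:classical}
  The following are equivalent:
  \begin{enumerate}
  \item \label{en:class1} any noncommutative coarse map from a countable
    discrete space~\(W\) to~\(X\) is close to
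    \(w\mapsto\delta_{\varphi(w)}\) for a proper map
    \(\varphi\colon W\to X\);
  \item \label{en:class2} for each \(R>0\) there is \(c>0\) such that each
    finitely supported \(\mu\in\Prob(X)\) with \(\sigma(\mu)\le R\) has an
    atom of mass at least~\(c\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume~\ref{en:class2}.  By Proposition~\ref{pro:universal}, it suffices
  to treat a proper map~\(\mu\) into a concentration complex.
  Choose~\(\varphi(w)\) with \(\mu_w(\varphi(w))\ge c\).  Then~\(\varphi\)
  is proper, and
  \(c\abs{h(\varphi(w))-\mu_w(h)}^2\le\Var_{\mu_w}(h)\to0\) for slowly
  oscillating~\(h\).

  If~\ref{en:class2} fails, then there are finitely supported
  measures~\(\mu_n\) with \(\sigma(\mu_n)\le R\) and
  \(\max_x\mu_n(x)\to0\).  They form a noncommutative coarse map from~\(\N\)
  by~\eqref{eq:Chebyshev} and Proposition~\ref{pro:concentration}.  Assume
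  that it is close to~\((\delta_{x_n})\).  The estimate in the proof of
  Proposition~\ref{pro:universal}.\ref{en:univ3} shows that
  \(\mu_n(d(x_n,\cdot))\) is bounded.  So balls of a fixed radius have
  \(\mu_n\)-measure at least~\(1/2\).  This contradicts bounded geometry.
\end{proof}

If~\(W\) is a metric space of bounded geometry and the given map
in~\ref{en:class1} preserves slowly oscillating functions, then so
does~\(\varphi^*\).  In this case, \(\varphi\) is a coarse map by
\cite[Corollary~6.4]{BM}.

\begin{example}
  \label{exa:expander}
  Let~\(X\) be the coarse disjoint union of a sequence of expander
  graphs~\(X_n\) and let~\(\mu_n\) be the uniform distribution on~\(X_n\).
  The spectral gap gives a constant~\(C\) with
  \(\Var_{\mu_n}(f)\le C\max_{x\sim y}\abs{f(x)-f(y)}^2\) for all \(n\)
  and~\(f\).  So~\(\sigma(\mu_n)\) is bounded, while the atoms tend
  to~\(0\).  By the proof above, averaging over the graphs~\(X_n\) is a
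  noncommutative coarse map that is not close to any ordinary map.
\end{example}

\begin{definition}
  Let~\(B\) be a separable \(\Cst\)-algebra.  The \emph{noncommutative
    coarse K-homology} of~\(X\) with coefficients in~\(B\) is
  \[
  \KN_*(X;B)\defeq\varinjlim_Z\KK_*(\Cont_0(Z),B),
  \]
  where~\(Z\) runs through the concentration complexes of~\(X\).  We
  omit~\(B\) if \(B=\CC\).  The inclusions of the Rips complexes induce a
  map \(\iota\colon\KX_*(X)\to\KN_*(X)\).
\end{definition}

\section{The index map}
\label{sec:index}

Let~\(B\) be a \(\Cst\)-algebra.  The matrices \((T_{xy})_{x,y\in X}\) of
finite propagation with uniformly bounded entries in \(B\otimes\Comp\) act
on the Hilbert module \(\ell^2(X)\otimes B\otimes\Comp\).  Let
\(\Cst(X;B)\) be their norm closure.  So \(\Cst(X;\CC)\) is the Roe
algebra~\(\Cst(X)\).  A completely positive contraction between
coefficient algebras may be applied entrywise and gives a contraction.

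We shall use Higson's description of Kasparov theory
\cite{Higson1,Higson2}.  A split exact, \(\Cst\)-stable functor from
\(\Cst\)-algebras to Abelian groups is homotopy invariant, and its
restriction to separable \(\Cst\)-algebras factors uniquely
through~\(\KK\).  A natural transformation between such functors commutes
with the action of~\(\KK\).

\begin{lemma}
  \label{lem:homological}
  The functor \(B\mapsto\K_*(\Cst(X;B))\) on separable \(\Cst\)-algebras
  factors through~\(\KK_*\).  The \(\KK_1\)-class of a semisplit extension
  \(J\into D\prto Q\) acts, up to a sign, as the boundary map of the
  extension \(\Cst(X;J)\into\Cst(X;D)\prto\Cst(X;Q)\).
\end{lemma}

\begin{proof}
  Let \(q\colon D\to Q\) be the quotient map and let~\(s\) be a completely
  positive contractive section.  It gives a section for
  \(\Cst(X;D)\to\Cst(X;Q)\).  Let \(q(T)=0\) and let~\(T'\) have finite
  propagation with \(\norm{T-T'}<\varepsilon\).  Then \(T'-sq(T')\) belongs
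  to \(\Cst(X;J)\) and has distance less than~\(2\varepsilon\) from~\(T\).
  So we get an extension.  In particular, our functor is split exact.  It
  is \(\Cst\)-stable because, after identifying
  \(\Comp\otimes\Comp\cong\Comp\), a corner embedding of coefficients acts
  by conjugation with an isometric multiplier.  So it factors
  through~\(\KK_0\).

  The boundary map of the cone extension is now an isomorphism from
  \(\K_{*+1}(\Cst(X;B))\) onto \(\K_*(\Cst(X;\Cont_0(\R)\otimes B))\).  This
  defines the action of~\(\KK_1\).  The class of a semisplit extension is
  the inclusion of \(\Cont_0(\R)\otimes Q\) into the mapping cone~\(C_q\),
  followed by the inverse of the \(\KK\)-equivalence \(J\to C_q\).  The
  given extension and the cone extension of~\(Q\) both map to the mapping
  cylinder extension of~\(Q\) by~\(C_q\).  So the last claim follows from
  the naturality of boundary maps.
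\end{proof}

\begin{lemma}
  \label{lem:Pi}
  Let~\(Z\) be a concentration complex of~\(X\).  The family
  \(\Pi_Z\defeq(\Pi_\mu)_{\mu\in Z}\), that is, the matrix with entries
  \(\sqrt{t_xt_y}\), is a projection in \(\Cst(X;\Cont_0(Z))\).
\end{lemma}

\begin{proof}
  Let \(\varepsilon>0\).  By~\eqref{eq:Chebyshev} and
  Lemma~\ref{lem:core}.\ref{en:core2}, there are operators~\(T_\mu\) on
  \(\ell^2(\supp\mu)\) for \(\mu\in Z\), of uniformly bounded propagation,
  with \(\norm{T_\mu-\Pi_\mu}<\varepsilon\).  The sets
  \[
  \{\nu\in Z\mid \supp\nu\supseteq\supp\mu,\
  \norm{T_\mu-\Pi_\nu}<\varepsilon\}
  \]
  form an open cover of~\(Z\).  A subordinate partition of unity glues the
  operators~\(T_\mu\) to a matrix of finite propagation that has distance
  at most~\(\varepsilon\) from~\(\Pi_Z\).  Its entry at \((x,y)\) is
  continuous and vanishes where~\(t_x\) vanishes.  So it belongs
  to~\(\Cont_0(Z)\).
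\end{proof}

\begin{definition}
  The \emph{index map} \(\Ind\colon\KN_*(X;B)\to\K_*(\Cst(X;B))\) sends
  \(\alpha\in\KK_*(\Cont_0(Z),B)\) to \(\alpha_*[\Pi_Z]\).
\end{definition}

This is well defined because~\(\Pi_{Z'}\) restricts to~\(\Pi_Z\) if
\(Z\subseteq Z'\).  It is natural in~\(B\) and for inclusions of subsets
of~\(X\).

The composite \(\Ind\circ\,\iota\) is the coarse assembly map.  Indeed, let
\(Z=P_r(X)\).  Represent \(\alpha\in\K_*(Z)\) by a pseudolocal
operator~\(T\) on a \(\Cont_0(Z)\)-module~\(H\) that is a projection or a
unitary modulo locally compact operators.  The isometry
\(V\colon H\to\ell^2(X)\otimes H\),
\(V\xi=\sum_x\delta_x\otimes t_x^{1/2}\xi\), covers the coarse equivalence
\(P_r(X)\to X\), and \(VV^*=\Pi_Z\).  By Lemma~\ref{lem:homological},
\(\alpha_*[\Pi_Z]\) is the K-theory boundary of the class of
\[
\Pi_Z(1\otimes T)\Pi_Z = V\Bigl(\sum_x t_x^{1/2}Tt_x^{1/2}\Bigr)V^*.
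\]
The sum is the usual truncation of~\(T\) to an operator of finite
propagation.  So this is the definition of the assembly map in
\cite[Chapter~12]{HR}, and we have established the
factorisation~\eqref{eq:factor}.

\section{Localising a projection at concentrated measures}
\label{sec:localise}

In this section, \(F\subseteq X\) is a finite subset and~\(B\) is a
separable, unital \(\Cst\)-algebra.  We are going to turn a projection in
the matrix algebra~\(\Mat_F(B)\) into a K-homology class
on~\(\Conc_R(F)\), where~\(R\) does not depend on the size of~\(F\).  Let
\(e_x\in\Mat_F(B)\) for \(x\in F\) be the diagonal matrix units.

For a vector~\(w\) in a finite-dimensional complex Hilbert space~\(E\),
let~\(c(w)\) be the sum of exterior multiplication by~\(w\)
on~\(\Lambda E\) and its adjoint.  This operator is odd, self-adjoint and
real-linear in~\(w\), and
\(c(w)c(w')+c(w')c(w)=2\operatorname{Re}\langle w,w'\rangle\).

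\begin{definition}
  A map \(f\colon F\to E\) is \emph{short} if
  \(\Var_\mu(f)\le\sigma(\mu)^2\) for all \(\mu\in\Prob(F)\).  Let
  \(c(f)\defeq\sum_{x\in F}e_x\otimes c(f(x))\).  For \(T\in\Mat_F(B)\), let
  \[
  L(T)\defeq\sup_f\,\norm{[T\otimes1,c(f)]},
  \]
  where~\(f\) runs through the short maps to all finite-dimensional
  Hilbert spaces.
\end{definition}

The seminorm~\(L\) satisfies \(L(T^*)=L(T)\), the Leibniz inequality, and
\(L(T^{-1})\le\norm{T^{-1}}^2L(T)\) for invertible~\(T\).  It does not
increase when we extend~\(T\) by zero to a larger finite set, because
short maps restrict to short maps.

\begin{lemma}
  \label{lem:L}
  If~\(T\) has propagation at most~\(r\), then \(L(T)\le rN(r)\norm{T}\).
  If \(\mu\in\Prob(F)\), then \(L(\Pi_\mu)\le\sigma(\mu)\).
\end{lemma}

\begin{proof}
  The measures \((\delta_x+\delta_y)/2\) show that a short map~\(f\) is
  \(1\)-Lipschitz.  So the entries \(T_{xy}\otimes c(f(y)-f(x))\) of the
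  commutator have norm at most~\(r\norm{T}\), and at most~\(N(r)\) of them
  are non-zero in each row and column.  This gives the first claim.  For
  the second one, we may assume \(\mu(f)=0\).  Then
  \(\Pi_\mu c(f)\Pi_\mu=0\).  So the commutator has norm
  \(\norm{c(f)\Pi_\mu}=\Var_\mu(f)^{1/2}\).
\end{proof}

From now on, let \(E=\ell^2(F')\) for a finite set \(F'\supseteq F\).  We
view the simplex~\(\Prob(F)\) as a convex subset of~\(E\).  For a positive
operator~\(g\) on~\(E\) and \(\mu\in\Prob(F)\), let
\[
q(g,\mu)\defeq\sum_{x\in F}\mu(x)\,
\langle\delta_x-\mu,\,g(\delta_x-\mu)\rangle.
\]
This is linear in~\(g\), and it is the \(\mu\)-variance of the map
\(x\mapsto g^{1/2}\delta_x\).

\begin{definition}
  An \emph{adapted metric} for~\(F\) on~\(E\) is a continuous map
  \(v\mapsto g_v\) from~\(E\) to the positive invertible operators on~\(E\)
  such that
  \[
  q(g_v,\mu)\le\sigma(\mu)^2
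  \quad\text{and}\quad
  q(g_\mu,\mu)\ge\sigma(\mu)^2-1
  \qquad\text{for all }v\in E,\ \mu\in\Prob(F).
  \]
\end{definition}

Let \(\pi\colon E\to\Prob(F)\) be the nearest point retraction for the
standard norm.

\begin{lemma}
  The adapted metrics for~\(F\) on~\(E\) form a non-empty convex set.
\end{lemma}

\begin{proof}
  Convexity is clear.  Let~\(\mathcal G\) be the convex set of positive
  operators~\(g\) with \(q(g,\mu)\le\sigma(\mu)^2\) for all
  \(\mu\in\Prob(F)\).  If \(f\colon F'\to\R\) is \(1\)-Lipschitz on~\(F\),
  then the matrix \(g_f\defeq(f(x)f(y))_{x,y}\) satisfies
  \(q(g_f,\mu)=\Var_\mu(f)\) and hence belongs to~\(\mathcal G\).  Averaging
  over small multiples of the functions~\(\delta_x\), we see
  that~\(\mathcal G\) contains a positive multiple of the identity.  So for
  each \(\mu\in\Prob(F)\) there is an invertible \(g\in\mathcal G\) with
  \(q(g,\mu)>\sigma(\mu)^2-1\).  The same~\(g\) works in a neighbourhood
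  of~\(\mu\).  A partition of unity gives the required family
  on~\(\Prob(F)\).  We extend it to~\(E\) by \(g_v\defeq g_{\pi(v)}\).
\end{proof}

Fix an adapted metric and a projection \(P\in\Mat_F(B)\).  We also
write~\(P\) for \(P\otimes1\).  For \(v\in E\), the map
\(f_v(x)\defeq g_v^{1/2}(\delta_x-v)\) is short.  Let
\[
D(v)\defeq P\,c(f_v)\,P.
\]
This is an odd, self-adjoint operator on the finitely generated projective
Hilbert \(B\)-module \(PB^F\otimes\Lambda E\), which depends continuously
on~\(v\).

\begin{proposition}
  \label{pro:localise}
  If~\(D(v)\) is not invertible, then \(v\in\Prob(F)\) and
  \(\sigma(v)^2\le L(P)^2+1\).
\end{proposition}

\begin{proof}
  There is a state~\(\omega\) on
  \(\Mat_F(B)\otimes\operatorname{End}(\Lambda E)\) with \(\omega(P)=1\) and
  \(\omega(D(v)^2)=0\).  Then \(\omega(T)=\omega(PTP)\) and
  \(\omega(D(v)T)=\omega(TD(v))=0\) for all~\(T\).  Define
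  \(\mu\in\Prob(F)\) by \(\mu(x)\defeq\omega(e_x\otimes1)\).  Let \(w\in E\).
  Since \(1\otimes c(w)\) commutes with~\(P\),
  \[
  D(v)(1\otimes c(w))+(1\otimes c(w))D(v)
  =2\sum_{x\in F}\operatorname{Re}\langle f_v(x),w\rangle\,
  P(e_x\otimes1)P.
  \]
  Applying~\(\omega\) gives
  \(\operatorname{Re}\langle g_v^{1/2}(\mu-v),w\rangle=0\).  Since~\(w\) is
  arbitrary and~\(g_v\) is invertible, \(v=\mu\in\Prob(F)\).  Now
  \(c(f_v)^2=\sum_x\abs{f_v(x)}^2e_x\otimes1\) implies
  \begin{multline*}
    \sigma(v)^2-1\le q(g_v,v)=\omega\bigl(Pc(f_v)^2P\bigr)\\
    =\omega\bigl(D(v)^2\bigr)+\omega\bigl(Pc(f_v)(1-P)c(f_v)P\bigr)
    \le L(P)^2.
  \end{multline*}
  The last step uses \(\norm{(1-P)c(f_v)P}\le\norm{[P,c(f_v)]}\).
\end{proof}

Let \(R>L(P)+1\) and let \(U\defeq\{v\in E\mid\sigma(\pi(v))<R\}\).  This is
an open subset of~\(E\), which~\(\pi\) maps to~\(\Conc_R(F)\).  By
Proposition~\ref{pro:localise}, \(D\) is invertible outside a compact
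subset of~\(U\).  Choose a continuous function \(\varrho\ge0\) with compact
support in~\(U\) that is positive on this subset.  We view
\(\Cont_0(U,PB^F\otimes\Lambda E)\) as a graded Hilbert module over
\(\Cont_0(E)\otimes B\) and let \(\Cont(\Conc_R(F))\) act on it
through~\(\pi\).  The operator \(D(D^2+\varrho)^{-1/2}\) is odd and
self-adjoint, it commutes with this action, and its square differs
from~\(1\) by a compact operator.  So we get a class
\[
\theta(P)\in\KK_0\bigl(\Cont(\Conc_R(F)),\Cont_0(E)\otimes B\bigr)
\cong\KK_0\bigl(\Cont(\Conc_R(F)),B\bigr).
\]
The isomorphism is Bott periodicity, with the Bott element given by
\(v\mapsto c(-v)\).  The class does not depend on~\(\varrho\), and it is
unchanged when we shrink~\(U\) to a smaller neighbourhood of the set
where~\(D\) is not invertible.

We treat projections in matrix algebras over~\(\Mat_F(B)\) in the same way.
By construction, \(\theta\) is additive for direct sums, compatible with
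increasing~\(R\), and natural for \(^*\)-homomorphisms of coefficient
algebras, which need not be unital.  Using the coefficients
\(\Cont([0,1],B)\), we see that~\(\theta(P_t)\) is constant along a
continuous path of projections with \(\sup_t L(P_t)+1<R\).

\begin{lemma}
  \label{lem:theta}
  The class~\(\theta(P)\) has the following properties.
  \begin{enumerate}
  \item \label{en:theta1} It depends neither on~\(E\) nor on the adapted
    metric.
  \item \label{en:theta2} Let \(F_1,\dotsc,F_k\) be disjoint subsets
    of~\(F\) and let \(P=\sum P_j\) with projections
    \(P_j\in\Mat_{F_j}(B)\) that satisfy \(L(P_j)+1<R\).
    Then~\(\theta(P)\) is the sum of the images of the
    classes~\(\theta(P_j)\) under the inclusions
    \(\Conc_R(F_j)\subseteq\Conc_R(F)\).
  \item \label{en:theta3} Let \(R>R_0+1\), \(B=\Cont(\Conc_{R_0}(F))\) and
    \(P=(\Pi_\mu)_{\mu\in\Conc_{R_0}(F)}\).  Then~\(\theta(P)\) is the class
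    of the restriction homomorphism \(\Cont(\Conc_R(F))\to B\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove~\ref{en:theta1}.  The linear path between two adapted metrics
  on~\(E\) gives a homotopy of Kasparov cycles by
  Proposition~\ref{pro:localise}.  If \(E=\ell^2(F)\oplus E'\), then we may
  therefore use the metric \(g_v\oplus1\) at the point \((v,v')\), for an
  adapted metric~\(g\) on~\(\ell^2(F)\).  Then \(\pi(v,v')=\pi(v)\) and
  \(D(v,v')=D(v)\mathbin{\hat\otimes}1+1\mathbin{\hat\otimes}c(-v')\).  This
  is the exterior product of the cycle for~\(\ell^2(F)\) with the Bott
  element of~\(E'\).

  We prove~\ref{en:theta2}.  An adapted metric for~\(F\) on \(E=\ell^2(F)\)
  is also adapted for each~\(F_j\).  With this metric, \(D\) is the direct
  sum of the operators~\(D_j\) for the projections~\(P_j\).  The only
  difference is that~\(\theta(P_j)\) uses the retraction
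  onto~\(\Prob(F_j)\) instead of~\(\pi\).  Both retractions are the
  identity on the compact set where~\(D_j\) is not invertible, and
  \(\sigma<R\) there.  So they are linearly homotopic as maps from a small
  neighbourhood of this set to~\(\Conc_R(F)\).

  We prove~\ref{en:theta3}.  Lemma~\ref{lem:L} gives \(L(P)\le R_0\).  The
  section \(\mu\mapsto\sqrt\mu\) identifies~\(PB^F\) with~\(B\), and it
  identifies~\(D(v)\) with the function
  \(\mu\mapsto c(g_v^{1/2}(\mu-v))\).  This is invertible unless \(v=\mu\).
  We deform~\(g_v\) linearly to the identity.  Then we restrict the cycle
  to the set of \((v,\mu)\) with \(\abs{v-\mu}<\varepsilon\).  For
  small~\(\varepsilon\), the maps \((v,\mu)\mapsto\pi(v)\) and
  \((v,\mu)\mapsto\mu\) from this set to~\(\Conc_R(F)\) are linearly
  homotopic.  So we may let \(\Cont(\Conc_R(F))\) act through the
  restriction homomorphism to~\(B\).  After that, we may allow all
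  \(v\in E\) again.  Finally, \(c(t\mu-v)\) for \(t\in[0,1]\) is a homotopy
  to the Bott element.
\end{proof}

\section{Injectivity of the index map}
\label{sec:injective}

The \emph{\(r\)-components} of a metric space are the classes of the
equivalence relation generated by \(d(x,y)\le r\).  We call a subset
\(Y\subseteq X\) \emph{sparse} if its \(r\)-components are finite for
all~\(r\).  For instance, a coarse disjoint union of finite spaces is
sparse.

\begin{theorem}
  \label{the:sparse}
  For sparse subsets \(Y\subseteq X\) and separable
  \(\Cst\)-algebras~\(B\), there are homomorphisms
  \[
  \theta\colon\K_*(\Cst(Y;B))\to\KN_*(Y;B)
  \]
  with \(\theta\circ\Ind=\mathrm{id}\), which are natural in~\(B\) and for
  inclusions of sparse subsets.
\end{theorem}

\begin{proof}
  It suffices to treat degree~\(0\) because we may suspend~\(B\).  Fix
  \(r>0\) and let~\((Y_n)\) be the \(r\)-components of~\(Y\).  Then
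  \(Z_{R,r}\defeq\bigsqcup_n\Conc_R(Y_n)\) is a concentration complex
  of~\(Y\), and
  \begin{equation}
    \label{eq:product}
    \KK_0(\Cont_0(Z_{R,r}),B)\cong\prod_n\KK_0(\Cont(\Conc_R(Y_n)),B).
  \end{equation}
  Let~\(\mathcal A_r^\infty\) be the algebra of families
  \(T_n\in\Mat_{Y_n}(B\otimes\Comp)\) for which the norm
  \(\sup_n\norm{T_n}+\sup_nL(T_n)\) is finite.  This is a Banach
  \(^*\)-algebra.  Let~\(\mathcal A_r\) be its closure in
  \(\prod_n\Mat_{Y_n}(B\otimes\Comp)\).  By the estimate for~\(L(T^{-1})\),
  matrix algebras over the unitisation of~\(\mathcal A_r^\infty\) are
  closed under taking inverses in their \(\Cst\)-closures.  Hence
  \(\K_0(\mathcal A_r^\infty)\cong\K_0(\mathcal A_r)\).

  An element of this group has the form \([P]-[e]\), where \(P=(P_n)\) is a
  projection in a matrix algebra over the unitisation
  of~\(\mathcal A_r^\infty\) and \(e=(e_n)\) is its scalar part.  Let
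  \(R>\sup_nL(P_n)+1\).  Section~\ref{sec:localise} gives classes
  \(\theta(P_n)-\theta(e_n)\) with coefficients in the unitisation of
  \(B\otimes\Comp\).  They vanish under the quotient map to~\(\CC\).  So
  they belong to \(\KK_0(\Cont(\Conc_R(Y_n)),B)\), and they define an
  element of \(\KN_0(Y;B)\) by~\eqref{eq:product}.  Along a path of
  projections that is continuous in the Banach algebra norm,
  \(\sup_nL(P_n)\) is bounded, so that a single~\(R\) works for the whole
  path.  Thus we get a homomorphism \(\K_0(\mathcal A_r)\to\KN_0(Y;B)\),
  which is natural in~\(B\).

  If \(r\le r'\) and \(Y\subseteq Y'\), then each \(r\)-component of~\(Y\)
  lies in an \(r'\)-component of~\(Y'\).  So the algebra for \((Y,r)\) is
  contained in that for \((Y',r')\), and our homomorphisms are compatible
  with these inclusions by Lemma~\ref{lem:theta}.\ref{en:theta2}.  By
  Lemma~\ref{lem:L}, the elements of \(\Cst(Y;B)\) of propagation at
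  most~\(r\) belong to~\(\mathcal A_r^\infty\).  Hence \(\Cst(Y;B)\) embeds
  into the inductive limit of the \(\Cst\)-algebras~\(\mathcal A_r\).  The
  continuity of K-theory now gives the natural map~\(\theta\).

  Let \(Z=Z_{R,r}\) and take the coefficients~\(\Cont_0(Z)\).  Then
  \(\Pi_Z\in\mathcal A_r^\infty\) by Lemma~\ref{lem:L}.
  Lemma~\ref{lem:theta}.\ref{en:theta3} and~\eqref{eq:product} show that
  \(\theta[\Pi_Z]\) is the class in \(\KN_0(Y;\Cont_0(Z))\) of the identity
  map on~\(\Cont_0(Z)\).  Being natural in the coefficients, \(\theta\)
  commutes with the action of~\(\KK\).  So any
  \(\alpha\in\KK_0(\Cont_0(Z),B)\) satisfies
  \[
  \theta(\Ind\alpha)=\theta(\alpha_*[\Pi_Z])=\alpha_*\theta[\Pi_Z]=\alpha
  \qquad\text{in }\KN_0(Y;B).
  \]

  It remains to show that each element of \(\KN_0(Y;B)\) comes from
  some~\(Z_{R,r}\).  Let \(Z=\bigcup\Conc_R(F_i)\) be any concentration
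  complex of~\(Y\), let \(r=3R\), and let \(\mu\in Z\).
  By~\eqref{eq:Chebyshev}, no union of \(r\)-components has measure in
  \([1/3,2/3]\).  So exactly one \(r\)-component has measure more
  than~\(2/3\), and this component is locally constant as a function
  of~\(\mu\).  Let~\(\mu'\) be the normalised restriction of~\(\mu\) to it.
  All convex combinations of \(\mu\) and~\(\mu'\) are at
  most~\(\frac32\mu\).  By~\eqref{eq:dominated}, they give a proper homotopy
  in \(\bigcup\Conc_{2R}(F_i)\) between the inclusion of~\(Z\) and a map
  into~\(Z_{2R,r}\).
\end{proof}

\begin{theorem}
  \label{the:main}
  Let~\(X\) be any metric space of bounded geometry and let~\(B\) be a
  separable \(\Cst\)-algebra.  The index map
  \(\Ind\colon\KN_*(X;B)\to\K_*(\Cst(X;B))\) is injective.
\end{theorem}

\begin{proof}
  By Theorem~\ref{the:sparse}, we may assume~\(X\) to be infinite.  Take an
  element of the kernel and represent it on a concentration complex
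  \(\bigcup\Conc_R(F_i)\).  We first cover~\(X\) by two sparse subsets.
  Let~\(\abs{x}\) be the distance from~\(x\) to a base point.  Choose
  \(0=r_0<r_1<\dotsb\) with \(r_{n+1}-r_n\to\infty\) such that the annuli
  \(\{r_n\le\abs{x}<r_{n+1}\}\) are non-empty and any~\(F_i\) that meets
  \(\{\abs{x}<r_n\}\) lies in \(\{\abs{x}<r_{n+1}\}\).  Let
  \(X^0\) and~\(X^1\) be the unions of the sets
  \(\{r_{2n}\le\abs{x}<r_{2n+3}\}\) over the even and the odd~\(n\),
  respectively, and let \(X^{01}\defeq X^0\cap X^1\).  These three sets are
  sparse, each~\(F_i\) lies in \(X^0\) or in~\(X^1\), and the decomposition
  \(X=X^0\cup X^1\) is coarsely excisive.

  Consider the concentration complexes~\(Z\) of~\(X\) whose defining finite
  sets each lie in \(X^0\) or in~\(X^1\).  Let \(Z^j\defeq Z\cap\Prob(X^j)\)
  for \(j\in\{0,1,01\}\).  Then \(Z=Z^0\cup Z^1\) is a closed cover with
  intersection~\(Z^{01}\), and the spaces~\(Z^j\) are cofinal among the
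  concentration complexes of~\(X^j\).  Let~\(H_*\) be the inductive limit of
  \(\KK_*(\Cont_0(Z),B)\) over these~\(Z\).  Our element comes from~\(H_*\).
  So it suffices to prove that \(\Ind\) is injective on~\(H_*\).

  Abbreviate \(M_*(Y)\defeq\KN_*(Y;B)\) and
  \(M'_*(Y)\defeq\K_*(\Cst(Y;B))\).  There are Mayer--Vietoris exact
  sequences
  \begin{gather*}
    M_*(X^{01})\xrightarrow{\ \kappa\ }M_*(X^0)\oplus M_*(X^1)
    \longrightarrow H_*\xrightarrow{\ \partial\ }M_{*-1}(X^{01}),\\
    M'_*(X^{01})\xrightarrow{\ \kappa'\ }M'_*(X^0)\oplus M'_*(X^1)
    \longrightarrow M'_*(X)\xrightarrow{\ \partial'\ }M'_{*-1}(X^{01}).
  \end{gather*}
  The first one is the inductive limit of the sequences for the covers
  \(Z=Z^0\cup Z^1\).  The second one is the sequence of Higson, Roe and
  Yu~\cite{HRY}, and it is natural in~\(B\).  It comes from the
  ideals~\(I^j\) in \(\Cst(X;B)\) generated by \(\Cst(X^j;B)\).  These contain
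  \(\Cst(X^j;B)\) as full corners and satisfy \(I^0+I^1=\Cst(X;B)\) and
  \(I^0\cap I^1=I^{01}\).

  The index maps commute with the maps induced by inclusions.  We claim
  that \(\partial'\circ\Ind=\pm\Ind\circ\,\partial\) as well.  Both sides
  commute with the action of~\(\KK\) on the coefficients.  So it suffices to
  check this for the identity map of \(B=\Cont_0(Z)\).  Let~\(\chi\) be the
  characteristic function of~\(X^0\).  Then \(\chi\Pi_Z\chi\in I^0\) and
  \(\Pi_Z-\chi\Pi_Z\chi\in I^1\).  Thus \(\partial'[\Pi_Z]\) is, up to a sign,
  the class of the unitary
  \[
  u\defeq\exp(2\pi\mathrm i\,\chi\Pi_Z\chi).
  \]
  On the other hand, \(\partial[\mathrm{id}]\) is the class of the extension
  \(J\into\Cont_0(Z^1)\prto\Cont_0(Z^{01})\) with
  \(J=\Cont_0(Z\setminus Z^0)\), followed by the inclusion
  \(J\to\Cont_0(Z)\).  The element \(\chi\Pi_{Z^1}\chi\) of
  \(\Cst(X^{01};\Cont_0(Z^1))\) is a self-adjoint lifting of~\(\Pi_{Z^{01}}\).
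  By Lemma~\ref{lem:homological}, \(\pm\Ind(\partial[\mathrm{id}])\) is the
  class of the unitary that equals
  \(\exp(2\pi\mathrm i\,\chi\Pi_\mu\chi)\) for \(\mu\in Z^1\) and~\(1\) for
  \(\mu\in Z^0\).  This unitary is~\(u\) because
  \(\chi\Pi_\mu\chi=\Pi_\mu\) is a projection for \(\mu\in Z^0\).  The claim
  follows.

  Now let \(\alpha\in H_*\) satisfy \(\Ind\alpha=0\).  Then
  \(\Ind(\partial\alpha)=0\), and so \(\partial\alpha=0\) by
  Theorem~\ref{the:sparse}.  Hence~\(\alpha\) is the image of some
  \(\beta\in M_*(X^0)\oplus M_*(X^1)\).  Exactness of the second sequence
  gives \(\gamma\in M'_*(X^{01})\) with \(\Ind\beta=\kappa'(\gamma)\).  Since
  the retractions in Theorem~\ref{the:sparse} are natural for inclusions,
  \[
  \beta=\theta(\Ind\beta)=\theta(\kappa'(\gamma))=\kappa(\theta(\gamma)).
  \]
  Therefore, \(\alpha=0\).
\end{proof}

\section{The kernel of the coarse assembly map}
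\label{sec:kernel}

Theorem~\ref{the:main} describes the kernel of the coarse assembly map
both through concentration of measure and through noncommutative coarse
maps.

\begin{theorem}
  \label{the:kernel}
  Let~\(X\) be a metric space of bounded geometry and let
  \(\alpha\in\K_*(P_r(X))\) be a locally finite K-homology class.  The
  following are equivalent:
  \begin{enumerate}
  \item \label{en:ker1} the coarse index of~\(\alpha\) in \(\K_*(\Cst(X))\)
    vanishes;
  \item \label{en:ker2} \(\alpha\) vanishes in \(\K_*(Z)\) for some
    concentration complex \(Z\supseteq P_r(X)\);
  \item \label{en:ker3} there is a second countable, locally compact
    space~\(W\) containing~\(P_r(X)\) as a closed subspace, such
    that~\(\alpha\) vanishes in~\(\K_*(W)\) and the inclusion
    \(P_r(X)\to\Prob(X)\) extends to a noncommutative coarse map from \(W\)
    to~\(X\).
  \end{enumerate}
\end{theorem}

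\begin{proof}
  Theorem~\ref{the:main} and~\eqref{eq:factor} show that \ref{en:ker1}
  and~\ref{en:ker2} are equivalent.  If~\ref{en:ker2} holds, then
  \(W=Z\) works in~\ref{en:ker3}.  If~\ref{en:ker3} holds, then
  Proposition~\ref{pro:universal} gives a proper continuous map from~\(W\)
  to a concentration complex whose restriction to~\(P_r(X)\) is properly
  homotopic to the inclusion.  This implies~\ref{en:ker2}.
\end{proof}

\begin{corollary}
  Let~\(M\) be a complete, connected spin manifold of bounded geometry with
  uniformly positive scalar curvature, and let \(X\subseteq M\) be a net.
  The image of the fundamental K-homology class of~\(M\) vanishes in some
  concentration complex of~\(X\).
\end{corollary}

\begin{proof}
  The Lichnerowicz formula shows that the Dirac operator is invertible.  So
  its coarse index vanishes (see \cite[Chapter~12]{HR}).
\end{proof}

In particular, the coarse Novikov conjecture can only fail for a space for
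which the question of Banerjee and Meyer has a negative answer.  Indeed,
assume the conditions in Theorem~\ref{the:classical}, and let~\(c\) be the
constant for~\(R\).  If \(\sigma(\mu)\le R\), then the normalisation of
\(\max(\mu-c/2,0)\) belongs to \(P_{2R/c}(X)\) by~\eqref{eq:Chebyshev}.  This
defines a proper map from a concentration complex to a Rips complex.  It
shrinks supports, so that it is properly homotopic to the inclusion
on~\(P_r(X)\).  Thus a class as in Theorem~\ref{the:kernel} already vanishes
in \(\KX_*(X)\).

We finish by illustrating how a cycle that survives in all Rips complexes
may be filled by concentrated measures.  That non-zero classes with
vanishing index exist in bounded geometry was first shown in~\cite{OAI1}.

\begin{example}
  Fix a finite generating set of \(\mathrm{SL}_3(\Z)\).  The Cayley graphs of
  the quotients \(\Gamma_t=\mathrm{SL}_3(\Z/2^t)\) have a uniform spectral gap
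  by property~(T), and~\(\Gamma_0\) is a point.  Let \(n\ge4\).  Choose
  \(\gamma\in\mathrm{SL}_3(\Z)\) such that the traces of
  \(\gamma,\dotsc,\gamma^n\) exceed the traces of all elements of length at
  most~\(n\).  Choose \(m\ge1\) such that these two sets of traces remain
  disjoint modulo~\(2^m\).

  We build a graph~\(\tilde X_n\) with levels \(j=0,\dotsc,m+n\).  Level~\(j\)
  has the vertex set \(h_j\Z\times\Gamma_{\min(j,m)}\), where \(h_j=2^{-n}\)
  for \(j\le m\) and \(h_{m+i}=2^{i-n}\).  Within level~\(j\), we join
  \((s,a)\) to \((s\pm h_j,a)\) and to \((s,ab)\) for the generators~\(b\).  We
  also join \((s,a)\) in level~\(j+1\) to \((s,\bar a)\) in level~\(j\),
  where~\(\bar a\) is the image of~\(a\).  The group~\(\Z\) acts freely by
  \((s,a)\mapsto(s+1,\gamma a)\).  The quotients~\(X_n\) are finite, connected
  graphs of uniformly bounded degree.  Let~\(X\) be their coarse disjoint
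  union.  Level~\(0\) of~\(X_n\) is a loop of length~\(2^n\), and these loops
  define a class \(\alpha\in\K_1(P_1(X))\).

  No path of length at most~\(n/2\) in~\(\tilde X_n\) joins \((s,a)\) to
  \((s+k,\gamma^ka)\) with \(k\ge1\).  If the path stays in levels \(j\ge m\),
  then \(k\le n\) and \(a^{-1}\gamma^ka\) has length at most~\(n\)
  in~\(\Gamma_m\), which the traces forbid.  Otherwise, it changes~\(s\) by at
  most \((n/2)2^{-n/2}<1\).  So the covering \(\tilde X_n\to X_n\) extends
  over~\(P_r(X_n)\) for \(n\ge6r\).  It gives a map from~\(P_r(X_n)\) to the
  circle that has degree one on our loop.  Thus~\(\alpha\) has infinite order
  in \(\KX_1(X)\).

  Let~\(Y_n\) be the graph that we get from~\(X_n\) by forgetting the second
  coordinate.  It is a cylinder tiled by squares, followed by a cusp tiled by
  pentagons, which ends in a single vertex.  So level~\(0\) is contractible
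  in~\(P_2(Y_n)\).  Send a vertex \(y\in Y_n\) to the uniform
  distribution~\(\mu_y\) on its fibre.  The spreads~\(\sigma(\mu_y)\) are
  uniformly bounded as in Example~\ref{exa:expander}.  If \(y,y'\) are
  adjacent and~\(f\) is \(1\)-Lipschitz on~\(X_n\), then
  \(\abs{\mu_y(f)-\mu_{y'}(f)}\le1\).  By~\eqref{eq:mixture}, the affine
  extension of \(y\mapsto\mu_y\) maps~\(P_2(Y_n)\) into~\(\Conc_R(X_n)\) for
  some~\(R\) that does not depend on~\(n\).  It is the identity on
  level~\(0\).  So~\(\alpha\) vanishes in \(\bigsqcup_n\Conc_R(X_n)\), and its
  coarse index is zero.
\end{example}

\appendix

\section{Spectral gaps for concentrated measures}
\label{sec:gap}

We prove Lemma~\ref{lem:core}.  The idea of removing a maximal set with
small boundary comes from the structure theory of asymptotic expanders
in~\cite{KLVZ,LSZ}.

\begin{proof}[Proof of Lemma~\textup{\ref{lem:core}}]
  Let \(F=\supp\mu\) and \(N=N(r)\).  Give a pair \(x,y\in F\) the weight
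  \(w(x,y)\defeq\min(\mu(x),\mu(y))\) if \(0<d(x,y)\le r\), and the
  weight~\(0\) otherwise.  Then \(\sum_yw(x,y)\le N\mu(x)\).  Let \(w(A,A')\)
  be the total weight of \(A\times A'\).  Call \(A\subseteq F\) \emph{loose}
  if \(\mu(A)\le3/4\) and \(w(A,F\setminus A)\le\mu(A)/10\).

  Let~\(A\) be loose.  Remove a point of smaller mass from each pair of
  positive weight in \(A\times(F\setminus A)\).  This removes a total mass of
  at most~\(\mu(A)/10\).  The remaining parts of \(A\) and \(F\setminus A\)
  have distance more than~\(r\) and measure at least \(9\mu(A)/10\)
  and~\(7/40\), respectively.  So our assumption implies \(\mu(A)<\delta\).

  The empty set is loose.  Let~\(A_0\) be a maximal loose set and let
  \(S\defeq F\setminus A_0\).  Then \(\mu(S)>1-\delta\).  Let \(A\subseteq S\)
  be non-empty with \(\mu(A)\le\mu(S)/2\).  Then \(\mu(A_0\cup A)\le3/4\), and
  \(A_0\cup A\) is not loose.  Hence
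  \[
  w(A,S\setminus A)\ge w(A_0\cup A,S\setminus A)-w(A_0,S)>\mu(A)/10.
  \]
  Consider the Laplacian
  \[
  (\Delta f)(x)\defeq\frac1{\mu(x)}\sum_{y\in S}w(x,y)\bigl(f(x)-f(y)\bigr)
  \]
  on \(\ell^2(S,\mu)\).  The operator \(1-\Delta/N\) is a reversible Markov
  operator, and we have shown that its conductance is at least \(1/(10N)\).
  By Cheeger's inequality~\cite{SJ}, its spectral gap is at least half the
  square of the conductance.  So the kernel of~\(\Delta\) consists of the
  constants, and the rest of its spectrum lies in \([1/(200N),2N]\).

  Let~\(\nu\) be the normalised restriction of~\(\mu\) to~\(S\).  If~\(f\) is
  \(1\)-Lipschitz, then
  \[
  \Var_\nu(f)\le\frac{200N}{\mu(S)}\cdot\frac12
  \sum_{x,y\in S}w(x,y)\abs{f(x)-f(y)}^2\le100N^2r^2.
  \]
  This proves~\ref{en:core1}.  Identify \(\ell^2(S,\mu)\) with~\(\ell^2(S)\) by
  \(f\mapsto f\sqrt\mu\).  The operator \((1-\Delta/(2N))^k\), extended by
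  zero, has propagation at most~\(kr\) and distance at most
  \((1-1/(400N^2))^k\) from~\(\Pi_\nu\).  Since
  \(\norm{\Pi_\nu-\Pi_\mu}=(1-\mu(S))^{1/2}<\sqrt\delta\), a large
  enough~\(k\), depending only on \(N\) and~\(\delta\), gives~\ref{en:core2}.
\end{proof}

\end{document}
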